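\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\height{\operatorname{ht}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\P{\mathbf{P}}
\def\p{\mathfrak{p}}
\def\PP{\mathfrak{P}}
\def\q{\mathfrak{q}}
\def\QQ{\mathfrak{Q}}
\def\spec{\operatorname{Spec}}
\def\V{\operatorname{V}}
\begin{document}
\title{On Grothendieck's lifting problem for formal fibers in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper answers Grothendieck's lifting problem for formal fibers in the negative over every field, and in particular in characteristic zero.
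It is proved that there exist a regular Nagata G-ring $A$ such that the formal power series ring $A[\![X]\!]$ and an ideal-adic completion of $A$ are not G-rings, and an $x$-adically complete noetherian domain $T$ such that $T/xT$ is a G-ring but a formal fiber of $T$ does not satisfy $(S_2)$.
Thus none of the properties of having regular, normal, complete intersection, Gorenstein or Cohen--Macaulay formal fibers lifts from a quotient to an adically complete ring.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative and have an identity.
The completion of a local ring $R$ at its maximal ideal is written $\widehat R$.
The {\em formal fibers} of a noetherian ring $R$ are the fibers of the maps $R_\p\to\widehat{R_\p}$, where $\p\in\spec R$.

Let $\P$ be a property such as being regular, normal, a complete intersection, Gorenstein or Cohen--Macaulay.
A noetherian ring is called a {\em $\P$-ring} if its formal fibers are geometrically $\P$, and a {\em G-ring} if they are geometrically regular.
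The following question goes back to Grothendieck \cite[(7.4.8)]{EGA} and is known as the {\em lifting problem}.
Its second part is a special case of the first.

\begin{ques}[Grothendieck]\label{Q}
\begin{enumerate}[\rm(1)]
\item
Let $R$ be a noetherian ring which is complete with respect to an ideal $I$.
If $R/I$ is a $\P$-ring, then is $R$ a $\P$-ring?
\item
If $A$ is a $\P$-ring, then are $A[\![X]\!]$ and the ideal-adic completions of $A$ again $\P$-rings?
\end{enumerate}
\end{ques}

Affirmative answers are known in two situations.
The first is that of semilocal rings.
Here Rotthaus \cite{R79} settles the case of G-rings, and Lyu \cite{L} settles the cases of $(S_n)$, Cohen--Macaulay, Gorenstein and complete intersection formal fibers; see \cite{Mu} for further results.
The second is where an openness condition is added to the hypothesis.
Marot \cite{Ma} proves that the Nagata property lifts from $R/I$ to $R$.
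Nishimura and Nishimura \cite{NN} prove the same for the property of being Nagata with geometrically normal formal fibers, and for quasi-excellence in characteristic zero.
Gabber removes the restriction on the characteristic; see \cite{KS}, and \cite{I} for recent related work.

On the other hand, Nishimura \cite[Example 5.3]{N} shows that Question \ref{Q} has a negative answer for G-rings in general; see also \cite{D}.
As far as we are aware, the known counterexamples have positive characteristic, and their bad formal fibers fail to be geometrically reduced.
By Marot's theorem, this cannot happen when $R/I$ is Nagata.
To our knowledge, the question has remained open for G-rings of characteristic zero, and for Nagata G-rings of any characteristic.
Our main result settles both cases, even for regular rings.

\begin{thm}\label{A}
Let $k$ be any field.
There exist a $5$-dimensional regular Nagata domain $A$ containing $k$ and an element $x\in A$ with the following properties.
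\begin{enumerate}[\rm(1)]
\item
Every local ring of $A$ is a localization of a polynomial ring in five variables over a field.
In particular, $A$ is a G-ring.
\item
The $x$-adic completion $A^\ast$ of $A$ has an element $f$ such that $R=A^\ast/fA^\ast$ is a $4$-dimensional domain with a nonregular formal fiber.
\end{enumerate}
Hence, neither $A^\ast$ nor $A[\![X]\!]$ is a G-ring.
\end{thm}

The ring $A$ satisfies every axiom of excellence except the openness of regular loci.
So in Gabber's theorem that axiom cannot be replaced by the Nagata property, even to conclude only that the completion is a G-ring.
The ring $R$ is $x$-adically complete and $R/xR$ is a Nagata G-ring.
Among such counterexamples it has the least possible dimension; see Proposition \ref{small}.

The formal fibers of $R$ are normal and are locally complete intersections.
To deal with these weaker properties, we pass to a subring of $R$.

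\begin{thm}\label{B}
Let $k$ be any field.
There exist a $4$-dimensional noetherian domain $T$ containing $k$ and an element $x\in T$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
The ring $T$ is $x$-adically complete, and every local ring of $T/xT$ is essentially of finite type over a field.
In particular, $T/xT$ is a G-ring.
\item
Some formal fiber of $T$ has a local ring of dimension two and depth one.
\end{enumerate}
\end{thm}

This shows that the semilocal hypothesis cannot be dropped from the theorems of Lyu mentioned above, apart from the one on $(S_1)$.
We obtain the corollary below.

\begin{cor}\label{C}
Let $\P$ be one of the following properties: regular, normal, complete intersection, Gorenstein, Cohen--Macaulay, or $(S_n)$ for some $n\ge2$.
Then Question \ref{Q}(1) has a negative answer for algebras over any given field.
For G-rings, so does Question \ref{Q}(2).
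\end{cor}

Let us explain the idea.
The ring $A$ is a localization of an ascending union of polynomial rings.
Noetherian rings of this kind originate with Nagata \cite[Appendix]{Na} and Hochster \cite{H}, who use them to produce infinitely many singular points.
In our ring, the singular locus of $R/xR$ is an infinite connected chain of curves which is Zariski dense.
We choose $f$ so that, in the completed local rings, consecutive curves are joined into a single irreducible surface along which $R$ is singular.
A function vanishing on this surface near one point must then vanish on the whole chain, and so it is zero.
Thus the surface lies in the generic formal fiber.
The proof of Gabber's theorem excludes an infinite chain of this sort in order to apply a lemma of Rotthaus \cite{R80}; see \cite[\S5]{KS}.
The ring $T$ is cut out of $R$ by derivations along the surface, a device borrowed from Ferrand and Raynaud \cite{FR}.

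In Section 2 we construct $A$ and prove that it is a regular Nagata ring.
In Section 3 we compute the relevant formal fibers of $R$ and $T$.
Section 4 contains the proofs of the three results stated above, followed by some observations on their sharpness.

\section{A regular Nagata ring built from polynomial rings}

We fix a field $k$ and begin with the elements from which everything is made.

\begin{dfn}
Let $K$ be the field of rational functions over $k$ in the variables
$$
x,\ a_0,\ b_0,\ y_0,y_1,y_2,\dots,\ \lambda_1,\lambda_2,\dots.
$$
Put $c_0=y_0$, and for $n\ge1$ define elements of $K$ by
\begin{equation}\label{up}
a_n=\frac{a_{n-1}+2\lambda_nb_{n-1}+\lambda_n^2c_{n-1}}{y_n},\qquad
b_n=b_{n-1}+\lambda_nc_{n-1},\qquad
c_n=y_nc_{n-1}-x^n.
\end{equation}
Then $c_n$ belongs to $k[x,y_0,\dots,y_n]$ and is congruent to $y_0\cdots y_n$ modulo $x$.
Solving \eqref{up}, we get
\begin{equation}\label{down}
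a_{n-1}=y_na_n-2\lambda_nb_n+\lambda_n^2c_{n-1},\qquad
b_{n-1}=b_n-\lambda_nc_{n-1}.
\end{equation}
For $n\ge0$ we set
$$
A_n=k[x,y_0,\dots,y_n,\lambda_1,\dots,\lambda_n,a_n,b_n],\qquad
f_n=a_nc_n-b_n^2,\qquad
I_n=(a_n,b_n,c_n)A_n.
$$
The $2n+4$ listed generators of $A_n$ generate the same field as $x,y_0,\dots,y_n,\lambda_1,\dots,\lambda_n,a_0,b_0$.
Hence $A_n$ is a polynomial ring in them.
By \eqref{down} we have $A_{n-1}\subseteq A_n$, and we put $A_\infty=\bigcup_nA_n$.
\end{dfn}

The first lemma describes one step of this tower.

\begin{lem}\label{step}
The following hold for each $n\ge1$.
\begin{enumerate}[\rm(1)]
\item
The ring $A_n$ is free over $A_{n-1}$, and it is smooth over $A_{n-1}$ outside $\V(y_n,a_n)$.
Moreover, $A_n[y_n^{-1}]=A_{n-1}[\lambda_n,y_n^{\pm1}]$.
\item
One has $f_n=f_{n-1}-x^na_n$.
\item
One has $y_nI_{n-1}\subseteq I_n+x^nA_n$.
\end{enumerate}
\end{lem}

\begin{proof}
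Put $g=a_{n-1}+2\lambda_nb_{n-1}+\lambda_n^2c_{n-1}$.

(1) Eliminating $a_{n-1}$ shows that $A_{n-1}[\lambda_n,y_n,Z]/(y_nZ-g)\cong A_n$, where $Z$ corresponds to $a_n$.
This ring is free over $A_{n-1}[\lambda_n]$, with basis consisting of $1$ and the positive powers of $y_n$ and of $Z$.
The remaining assertions are clear from this presentation.

(2) We have $f_n=gc_{n-1}-(b_{n-1}+\lambda_nc_{n-1})^2-x^na_n=f_{n-1}-x^na_n$.

(3) This follows from \eqref{down} and the equality $y_nc_{n-1}=c_n+x^n$.
\end{proof}

Next we introduce the prime ideals at which we localize.
The ideals $\p_i$ will define the chain of curves, and the $\m_i$ the points where consecutive curves meet.

\begin{lem}\label{primes}
There are prime ideals $\q$, $\p_i$ and $\m_i$ $(i\ge0)$ of $A_\infty$ such that
\begin{align*}
\q\cap A_n&=(x,f_n)A_n=(x,f_0)A_n&&(n\ge0),\\
\p_i\cap A_n&=(x,a_n,b_n,y_i)A_n&&(n\ge i),\\
\m_i\cap A_n&=(x,a_n,b_n,y_i,y_{i+1})A_n&&(n>i).
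\end{align*}
One has $\q\subseteq\p_i\subseteq\m_i$ and $\p_{i+1}\subseteq\m_i$.
Furthermore,
\begin{equation}\label{generic}
\m_j\cap A_n=\q\cap A_n\quad\text{for all }j>n.
\end{equation}
In particular, an element outside $\q$ belongs to only finitely many of the $\m_j$.
\end{lem}

\begin{proof}
Put $\q_n=(x,f_n)A_n$.
Modulo $x$, the polynomial $f_n$ equals $y_0\cdots y_na_n-b_n^2$.
This is irreducible, being of degree one in $a_n$ with coprime coefficients, so $\q_n$ is prime.
Lemma \ref{step} gives $\q_n=\q_{n-1}A_n$ and $\q_n\cap A_{n-1}=\q_{n-1}$.
We take $\q=\bigcup_n\q_n$.

Let $n>i$.
Since $c_{n-1}\in(x,y_i)$, the formulas \eqref{up} and \eqref{down} show that $(x,a_n,b_n,y_i)$ and $(x,a_{n-1},b_{n-1},y_i)$ generate the same ideal of $A_n[y_n^{-1}]=A_{n-1}[\lambda_n,y_n^{\pm1}]$.
The former is a prime ideal of $A_n$ not containing $y_n$, so it contracts to the latter in $A_{n-1}$.
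Taking the union, we get $\p_i$.
The same argument for $n>i+1$ gives $\m_i$.
The stated inclusions can be read off from the generators in $A_n$ for large $n$.

To prove \eqref{generic}, we may assume $n=j-1$.
We have
$$
A_{j+1}/(\m_j\cap A_{j+1})=k[y_0,\dots,y_{j-1},\lambda_1,\dots,\lambda_{j+1}].
$$
In this ring $a_j=b_j=0$, since $\p_j\subseteq\m_j$.
By \eqref{down}, the image of $b_{j-1}$ is $-\lambda_jy_0\cdots y_{j-1}$.
Hence the image of $A_{j-1}$ has transcendence degree at least $j+(j-1)+1=2j$ over $k$.
It is a quotient of the affine domain $A_{j-1}/\q_{j-1}$, which has dimension $2j$.
Therefore the kernel is $\q_{j-1}$.
\end{proof}

We keep the notation $\q_n=\q\cap A_n$, and define
$$
W=A_\infty\setminus\textstyle\bigcup_{i\ge0}\m_i,\qquad A=W^{-1}A_\infty.
$$
The extensions of $\q,\p_i,\m_i$ to $A$ are denoted by the same letters.
Let $\kappa_i$ be the subfield of $K$ generated over $k$ by all the $\lambda_j$ and by the $y_j$ with $j\ne i,i+1$.

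\begin{prop}\label{noeth}
The ring $A$ is a noetherian regular domain whose maximal ideals are the $\m_i$, and
\begin{equation}\label{local}
A_{\m_i}=\kappa_i[x,a_{i+1},b_{i+1},y_i,y_{i+1}]_{(x,a_{i+1},b_{i+1},y_i,y_{i+1})}.
\end{equation}
\end{prop}

\begin{proof}
The element $y_j$ is outside $\m_i$ for $j>i+1$.
By Lemma \ref{step}(1), inverting these elements turns $A_\infty$ into $A_{i+1}[\lambda_j,y_j^{\pm1}\mid j>i+1]$.
This gives \eqref{local}.
As $y_j\in\m_i$ if and only if $j\in\{i,i+1\}$, the $\m_i$ are pairwise incomparable.

Let $J$ be an ideal of $A_\infty$ contained in none of the $\m_i$.
Choose $g\in J\setminus\q$.
It lies in only finitely many $\m_i$, and by prime avoidance there is $h\in J$ lying in none of those.
Take $n$ with $g,h\in A_n$.
By \eqref{generic} there are only finitely many ideals of the form $\m_i\cap A_n$, and none of them contains $(g,h)A_n$.
Prime avoidance now shows that $J$ meets $W$.
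Thus the $\m_i$ are the maximal ideals of $A$.

It remains to show that every ideal $J$ of $A$ is finitely generated.
The ring $A_\q$ is a localization of $A_{\m_0}$, so it is noetherian.
Hence there are an integer $n$ and an ideal $J_0\subseteq J\cap A_n$ of $A_n$ with $J_0A_\q=JA_\q$.
Let $j>n$.
By Lemma \ref{step}(1) and \eqref{generic}, the map $(A_n)_{\q_n}\to A_{\m_j}$ is a flat local homomorphism of noetherian local rings.
Its closed fiber is the domain $A_{\m_j}/\q A_{\m_j}$.
By \cite[Theorem 22.5]{M}, each $s\in A_{\m_j}\setminus\q A_{\m_j}$ is a non-zerodivisor with $A_{\m_j}/(s)$ flat over $(A_n)_{\q_n}$.
Hence $s$ is a non-zerodivisor on $A_{\m_j}/J_0A_{\m_j}$.
It follows that
$$
JA_{\m_j}\subseteq J_0A_\q\cap A_{\m_j}=J_0A_{\m_j}\quad\text{for all }j>n.
$$
Adding to $J_0$ finitely many elements of $J$ which generate $JA_{\m_0},\dots,JA_{\m_n}$, we get generators of $J$.
\end{proof}

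We close the section with the Nagata property.
It is not used in Section 3.

\begin{prop}\label{nagata}
The ring $A$ is a Nagata ring.
\end{prop}

\begin{proof}
We first claim that for $j>n$ the fibers of $(A_n)_{\q_n}\to A_{\m_j}$ are geometrically normal.
Consider the flat morphism $\spec A_{j+1}\to\spec A_n$ of finite type.
Its fiber over $\q_n$ is given by a localization of $A_{j+1}/\q_{j+1}$, so it is Cohen--Macaulay.
By Lemma \ref{step}(1), the morphism is smooth outside the union of the closed sets $\V(y_l,a_l)$ with $n<l\le j+1$.
The ideal $\q_l+(y_l,a_l)=(x,y_l,a_l,b_l^2)$ of $A_l$ has height four, and so does its extension to $A_{j+1}$, while $\q_{j+1}$ has height two.
Thus the fiber over $\q_n$ is smooth outside a closed subset of codimension at least two, and hence it is geometrically normal.

For a flat morphism of finite presentation, the points at which the fiber is geometrically normal form an open set \cite[(12.1.6)]{EGA}.
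In our case this set contains $\m_j\cap A_{j+1}$, and hence all of its generizations.
The claim follows, since $A_{\m_j}$ is a localization of a polynomial ring over the local ring of $A_{j+1}$ at $\m_j\cap A_{j+1}$.

Now let $B$ be a domain which is a module-finite $A$-algebra, and let $\widetilde B$ be its normalization.
It is enough to prove that $\widetilde B$ is finite over $B$.
By \eqref{local}, this is true after localizing at any prime ideal of $A$.
Enlarging $B$, we may assume that $B_\q=\widetilde B_\q$ (the zero ring is allowed here).

Put $W_n=W\cap A_n$.
As $B$ is finitely presented over $A=\bigcup_nW_n^{-1}A_n$, for some $n$ it is the base change of a module-finite $W_n^{-1}A_n$-algebra.
Let $B'$ be the localization of that algebra at $\q_n$.
Then $B_\q=B'\otimes_{(A_n)_{\q_n}}A_\q$ is faithfully flat over $B'$, and so $B'$ is normal.
For $j>n$, the ring $B_{\m_j}=B'\otimes_{(A_n)_{\q_n}}A_{\m_j}$ is flat over $B'$, with normal fibers by the claim.
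Hence it is normal; see \cite[Corollary to Theorem 23.9]{M}.
Thus $B_{\m_j}=\widetilde B_{\m_j}$ for all $j>n$.
Adjoining to $B$ finitely many elements which generate $\widetilde B$ at $\m_0,\dots,\m_n$, we obtain $\widetilde B$.
\end{proof}

\section{On the formal fibers of a hypersurface and its subring}

Let $A^\ast$ be the $x$-adic completion of $A$.
By Lemma \ref{step}(2), the sequence $(f_n)$ converges in $A^\ast$.
We put
$$
f=\lim_{n\to\infty}f_n=f_0-\sum_{n\ge1}x^na_n,\qquad R=A^\ast/fA^\ast.
$$
Then $R$ is $x$-adically complete and $R/xR=A/\q$.
The maximal ideals of $A^\ast$ are the $\m_iA^\ast$, and the completion of $A^\ast$ at $\m_iA^\ast$ is
$$
\Lambda_i:=\widehat{A_{\m_i}}=\kappa_i[\![x,a_{i+1},b_{i+1},y_i,y_{i+1}]\!].
$$
The following lemma says that in each $\Lambda_i$ the ideals $I_n$ converge to a prime ideal along which $f$ is singular.

\begin{lem}\label{form}
For each $i\ge0$ there is an ideal $\PP_i=(\alpha,\beta,\gamma)$ of $\Lambda_i$ with the following properties.
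\begin{enumerate}[\rm(1)]
\item
One has $\PP_i+x^{n+1}\Lambda_i=I_n\Lambda_i+x^{n+1}\Lambda_i$ for all $n>i$.
\item
One has $f=\alpha\gamma-\beta^2$ in $\Lambda_i$.
\item
There are elements $u,v$ such that $x,\alpha,\beta,u,v$ is a regular system of parameters of $\Lambda_i$ and $\gamma$ is a unit multiple of $uv-x^{i+1}$.
\end{enumerate}
In particular, $D_i:=\Lambda_i/\PP_i\cong\kappa_i[\![x,u,v]\!]/(uv-x^{i+1})$ is a $2$-dimensional domain in which $x\ne0$.
\end{lem}

\begin{proof}
Let $z_n$ be the column vector with entries $a_n,b_n,c_n$, and let $e$ be the one with entries $0,0,1$.
The formulas \eqref{up} read
$$
z_n=G_nz_{n-1}-x^ne,\qquad
G_n=\begin{pmatrix}y_n^{-1}&2\lambda_ny_n^{-1}&\lambda_n^2y_n^{-1}\\0&1&\lambda_n\\0&0&y_n\end{pmatrix}.
$$
For $n>i+1$ the matrix $G_n$ is invertible over $\Lambda_i$.
It preserves the quadratic form $q(a,b,c)=ac-b^2$, since $(a+2\lambda b+\lambda^2c)c-(b+\lambda c)^2=ac-b^2$.

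Put $w_{i+1}=z_{i+1}$ and $w_n=(G_nG_{n-1}\cdots G_{i+2})^{-1}z_n$ for $n>i+1$.
Then $w_n\equiv w_{n-1}$ modulo $x^n$.
Hence $(w_n)$ converges to a vector $w$ over $\Lambda_i$ with $w\equiv w_n$ modulo $x^{n+1}$.
Let $\alpha,\beta,\gamma$ be the entries of $w$.
The entries of $w_n$ generate $I_n\Lambda_i$, which gives (1).
We have $q(w_n)=q(z_n)=f_n$, and passing to the limit gives (2).

Finally, $w\equiv z_{i+1}$ modulo $x^{i+2}$.
Thus $\alpha\equiv a_{i+1}$ and $\beta\equiv b_{i+1}$ modulo $x$, and $\gamma=y_{i+1}c_i-\eta x^{i+1}$ for some unit $\eta$.
Modulo $x$, the element $c_i$ is a unit multiple of $y_i$.
So (3) holds with $u=\eta^{-1}c_i$ and $v=y_{i+1}$.
\end{proof}

The next lemma is the key point.
It lets us carry the vanishing of a function from one point of the chain to the next.

\begin{lem}\label{spread}
Let $\varphi\in A^\ast$.
If the image of $\varphi$ in $\Lambda_i$ belongs to $\PP_i$, then its image in $\Lambda_{i+1}$ belongs to $\PP_{i+1}$.
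\end{lem}

\begin{proof}
Let $n>i+1$, and choose $\varphi_n\in A$ with $\varphi\equiv\varphi_n$ modulo $x^{n+1}A^\ast$.
Lemma \ref{form}(1) and faithful flatness give
$$
\varphi_n\in(I_n,x^{n+1})\Lambda_i\cap A_{\m_i}=(I_n,x^{n+1})A_{\m_i}.
$$
As $\p_{i+1}\subseteq\m_i$, there is $s_n\in A\setminus\p_{i+1}$ with $s_n\varphi_n\in(I_n,x^{n+1})A$.
Applying Lemma \ref{form}(1) to $i+1$, we see that the image of $s_n\varphi$ in $D:=D_{i+1}$ lies in $x^{n+1}D$.

The ideal $\p_{i+1}\Lambda_{i+1}=(x,a_{i+2},b_{i+2},y_{i+1})\Lambda_{i+1}$ is prime and contracts to $\p_{i+1}$ in $A$.
It contains $\PP_{i+1}$ by Lemma \ref{form}(1).
Let $\p$ be its image in $D$.
Each $s_n$ is a unit of $D_\p$, while $x\in\p$.
Therefore the image of $\varphi$ in $D_\p$ belongs to $\bigcap_nx^{n+1}D_\p=0$.
Since $D$ is a domain, $\varphi$ is zero in $D$.
\end{proof}

Now we can show that $\PP_0$ defines a point of the generic formal fiber of $R$.

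\begin{prop}\label{contr}
The contraction of $\PP_0$ to $A^\ast$ is $fA^\ast$.
In particular, $R$ is a domain which embeds in $D_0$, and $x\ne0$ in $R$.
\end{prop}

\begin{proof}
Let $J$ be the contraction.
By Lemma \ref{form}, it is a prime ideal with $f\in J$ and $x\notin J$.
Let $\varphi\in J$.
By Lemma \ref{spread}, the image of $\varphi$ in $\Lambda_i$ lies in $\PP_i\subseteq\m_i\Lambda_i$ for every $i$.
Hence the class of $\varphi$ in $A^\ast/xA^\ast=A/xA$ belongs to every maximal ideal, and so it belongs to $\q/xA$ by Lemma \ref{primes}.
We can thus write $\varphi=f\psi+x\varphi'$ with $\psi,\varphi'\in A^\ast$.
Then $x\varphi'\in J$, whence $\varphi'\in J$.
This shows $J=fA^\ast+xJ$, and Nakayama's lemma yields $J=fA^\ast$.
\end{proof}

In the rest of this section we construct the subring $T$ of $R$.
Let $\partial_n$ be the $k$-derivation of $K$ which kills $x$, $b_n$ and all the $y_j,\lambda_j$, and sends $a_n$ to $1$.
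It preserves $A_n$, and by \eqref{down} we have
$$
\partial_n=y_n\partial_{n-1}\qquad(n\ge1).
$$
The derivation $\partial_{i+1}$ preserves $A_{\m_i}$ and extends to the continuous derivation $\partial/\partial a_{i+1}$ of $\Lambda_i$.
Compose the latter with the surjection $\Lambda_i\to D_i$.
Since $f\in\PP_i^2$, the composite kills $f\Lambda_i$, and so it induces a derivation
$$
\delta_i:\Lambda_i/f\Lambda_i\to D_i.
$$

\begin{dfn}
Let $T$ be the subring of $R$ consisting of the elements whose image in $\Lambda_i/f\Lambda_i$ is killed by $\delta_i$ for every $i\ge0$.
\end{dfn}

The ring $T$ contains $k$ and $x$, and an element of $T$ which is a unit of $R$ is a unit of $T$.
Each $D_i$ is $x$-torsionfree and $x$-adically separated.
Hence $T\cap x^nR=x^nT$ for all $n$, and $T$ is $x$-adically closed in $R$.
It follows that $T$ is $x$-adically complete and that
$$
C:=T/xT
$$
is a subring of $R/xR=A/\q$.
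To find elements of $C$, we use the subrings
$$
Q_n=\{g\in A_n\mid\partial_ng\in I_n\}\ \supseteq\ Q_n':=k[x,y_0,\dots,y_n,\lambda_1,\dots,\lambda_n,a_n^2,b_n].
$$

\begin{lem}\label{lift}
The image of $Q_n$ in $A/\q$ is contained in $C$.
\end{lem}

\begin{proof}
Let $g_n\in Q_n$.
By Lemma \ref{step}(3) we have $\partial_{n+1}g_n=y_{n+1}\partial_ng_n\in I_{n+1}+x^{n+1}A_{n+1}$.
Choose $h\in A_{n+1}$ with $\partial_{n+1}g_n\equiv x^{n+1}h$ modulo $I_{n+1}$.
Then $g_{n+1}:=g_n-x^{n+1}a_{n+1}h$ belongs to $Q_{n+1}$.
Repeating this, we get elements $g_m\in Q_m$ for $m\ge n$, which converge to some $g\in A^\ast$ with $g\equiv g_m$ modulo $x^{m+1}$.

Fix $i$, and let $m\ge n$ with $m>i$.
On $A_{\m_i}$, the derivation $\partial_m$ is a unit multiple of $\partial_{i+1}$.
Hence $\partial_{i+1}g_m\in I_m\Lambda_i\subseteq\PP_i+x^{m+1}\Lambda_i$, and so $\delta_i(g)\in x^{m+1}D_i$.
As $m$ is arbitrarily large, $\delta_i(g)=0$.
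Thus $g$ defines an element of $T$ which is congruent to $g_n$ modulo $x$.
\end{proof}

Put $B_i=(A/\q)_{\m_i}$, and let $\n_i$ be the contraction of $\m_i/\q$ to $C$.
By Lemma \ref{form}(1) and faithful flatness, the ideal $(I_n,x)A_{\m_i}$ is the same for all $n>i$.
Let $M_i$ be the quotient of $A_{\m_i}$ by this ideal, so that $\widehat{M_i}=D_i/xD_i$.
Then $\partial_{i+1}$ induces a derivation $\overline\delta_i:B_i\to M_i$, which is the restriction of $\delta_i$ modulo $x$.
The following lemma determines the local rings of $C$.

\begin{lem}\label{Cloc}
\begin{enumerate}[\rm(1)]
\item
The sequence $0\to C_{\n_i}\to B_i\xrightarrow{\overline\delta_i}M_i\to0$ is exact.
\item
The ring $C_{\n_i}$ is essentially of finite type over $\kappa_i$, and $B_i$ is a finite $C_{\n_i}$-module.
\item
The ring $C$ is noetherian of dimension three, and its maximal ideals are the $\n_i$.
\end{enumerate}
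\end{lem}

\begin{proof}
For $s\in A_n$, let $s'$ be the polynomial obtained from $s$ by replacing $a_n$ with $-a_n$.
Then $ss'\in Q_n'$ and $s'\equiv s$ modulo $a_nA_n$.

(1) The map $\overline\delta_i$ is surjective, as it sends $a_{i+1}\psi$ to the class of $\psi$.
It kills $C$, and hence $C_{\n_i}$.
Conversely, suppose that it kills the class of $g/s$, where $g,s\in A_n$, $s\notin\m_i$ and $n>i$.
Multiplying $g$ and $s$ by $s'$, we may assume $s\in Q_n'$.
Then $\overline\delta_i$ kills $s$, and so it kills $g$.
This means that $\partial_ng\in(I_n,x)A_{\m_i}$.
By flatness, there is $t\in A_n\setminus\m_i$ with $t\,\partial_ng\in I_n+xA_n$.
Substituting $a_n=0$ in $t$, we may assume that $t\in Q_n'$ and $\partial_nt=0$.

Choose $h\in A_n$ with $\partial_n(tg)\equiv xh$ modulo $I_n$.
Then $tg-xa_nh\in Q_n$ and $ts\in Q_n\setminus\m_i$.
By Lemma \ref{lift}, the class of $g/s=tg/ts$ in $B_i$ belongs to $C_{\n_i}$.

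(2) Let $E$ be the localization of $\kappa_i[a_{i+1}^2,b_{i+1},y_i,y_{i+1}]$ at the ideal generated by the four listed elements.
By \eqref{local}, the ring $B_i$ is a finite $E$-algebra.
The image of $E$ is killed by $\overline\delta_i$, so it lies in $C_{\n_i}$ by (1).
Hence $C_{\n_i}$ is also a finite $E$-algebra.

(3) Let $s\in W\cap A_n$.
For $i\le n$ we have $a_n\in\m_i$, and so $s'\notin\m_i$.
In particular $s'\notin\q$, and \eqref{generic} shows that $s'\in W$.
By Lemma \ref{lift}, the class of $ss'$ belongs to $C$.
It is a unit of $C$, because any lift of it to $T$ is a unit of $R$.
Since $A_n$ is integral over $Q_n'$, the class of $g/s=gs'/ss'$ is integral over $C$ for every $g\in A_n$.

Thus $A/\q$ is integral over $C$.
Hence $\dim C=3$, and the maximal ideals of $C$ are the $\n_i$.
By Lemma \ref{primes}, each nonzero element of $C$ lies in only finitely many of them.
As every $C_{\n_i}$ is noetherian, so is $C$; see \cite[Appendix, (E1.1)]{Na}.
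\end{proof}

Since $T$ is $x$-adically complete and $T/xT$ is noetherian, $T$ is noetherian.
It is a domain and $x$ is a nonzero element of its Jacobson radical, so $\dim T=4$.
Let $\n$ be the maximal ideal of $T$ corresponding to $\n_0$.

\begin{prop}\label{depth}
There is a prime ideal $\QQ$ of $\Gamma:=\widehat{T_\n}$ such that $\QQ\cap T=0$ and $\Gamma_\QQ$ has dimension two and depth one.
\end{prop}

\begin{proof}
Put $\Delta=\Lambda_0/f\Lambda_0$.
By Lemma \ref{form}(3) for $i=0$, the elements $\alpha,\beta,\gamma,u,v$ form a regular system of parameters of $\Lambda_0$.
Hence $\Delta\cong\kappa_0[\![\alpha,\beta,\gamma,u,v]\!]/(\alpha\gamma-\beta^2)$ is a $4$-dimensional Cohen--Macaulay domain.

The local homomorphism $T_\n\to\Delta$ extends to $\Gamma\to\Delta$.
The continuous derivation $\delta_0$ kills the image of $T_\n$, so it kills the image of $\Gamma$ and is $\Gamma$-linear.
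We get a complex of $\Gamma$-modules
\begin{equation}\label{seq}
0\to\Gamma\to\Delta\xrightarrow{\delta_0}D_0\to0.
\end{equation}
By Lemma \ref{Cloc}(2), its reduction modulo $x$ is the completion of the exact sequence of finite $C_{\n_0}$-modules in Lemma \ref{Cloc}(1).
So the reduction is exact, and the terms of \eqref{seq} are finite $\Gamma$-modules by \cite[Theorem 8.4]{M}.
The element $x$ is regular on each term.
The long exact sequence of homology and Nakayama's lemma now show that \eqref{seq} is exact.
In particular, $\Gamma$ is a complete local domain of dimension four, and $\Delta$ is a maximal Cohen--Macaulay $\Gamma$-module.

Let $\QQ$ be the kernel of the ring homomorphism $\Gamma\to\Delta\to D_0$.
Proposition \ref{contr} gives $\QQ\cap T=0$.
As $D_0$ is a finite extension of $\Gamma/\QQ$, we have $\height\QQ=4-\dim D_0=2$, and $(D_0)_\QQ$ is a nonzero $\Gamma_\QQ$-module of finite length.
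The $\Gamma_\QQ$-module $\Delta_\QQ$ has depth two.
Localizing \eqref{seq} at $\QQ$ and applying the depth lemma, we conclude that $\Gamma_\QQ$ has depth one.
\end{proof}

\section{Proofs of the main results}

We can now assemble the results announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{noeth} and \ref{nagata}, the ring $A$ is a $5$-dimensional regular Nagata domain, and its local rings are as stated in (1).
These local rings are excellent, so $A$ is a G-ring.

By Proposition \ref{contr}, the ring $R$ is a domain.
Its completions at maximal ideals are the rings $\Lambda_i/f\Lambda_i$, so $\dim R=4$.
The same proposition says that the prime ideal $\PP_0/f\Lambda_0$ of $\Lambda_0/f\Lambda_0$ lies over the zero ideal of $R$.
Hence $(\Lambda_0)_{\PP_0}/(f)$ is a local ring of a formal fiber of $R$.
It is not regular, because $0\ne f\in\PP_0^2$.

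Finally, there are surjections $A[\![X]\!]\to A^\ast\to R$, the first of which sends $X$ to $x$.
Quotients of G-rings are G-rings, so neither $A^\ast$ nor $A[\![X]\!]$ is a G-ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have seen that $T$ is a $4$-dimensional $x$-adically complete noetherian domain containing $k$.
Lemma \ref{Cloc} gives (1).
The ring $\Gamma_\QQ$ of Proposition \ref{depth} is a local ring of the generic formal fiber of $T_\n$, which gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Each listed property is implied by regularity and implies $(S_2)$.
Thus $T/xT$ is a $\P$-ring and $T$ is not, by Theorem \ref{B}.
The last assertion is contained in Theorem \ref{A}.
\end{proof}

The following result shows that the dimension of $R$ cannot be lowered.

\begin{prop}\label{small}
Let $S$ be a noetherian ring of dimension at most three which is complete with respect to an ideal $I$.
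If $S/I$ is a Nagata G-ring, then $S$ is a G-ring.
\end{prop}

\begin{proof}
By \cite[Theorem A]{NN}, the ring $S$ is Nagata and has geometrically normal formal fibers.
Let $\p\in\spec S$, let $L$ be a finite extension of the fraction field of $S/\p$, and let $B$ be the integral closure of $S/\p$ in $L$.
Then $B$ is finite over $S$.
For a maximal ideal $\m$ of $S$, the ring $\widehat{S_\m}\otimes_SL$ is the product of the rings $\widehat{B_\n}\otimes_BL$, where $\n$ runs through the maximal ideals of $B$ over $\m$.
By \cite[Theorem 32.4]{M}, it suffices to show that each $\widehat{B_\n}\otimes_BL$ is regular.
If $IB=0$, this holds because $B$ is finite over the G-ring $S/I$.

Let $IB\ne0$, and suppose that $\widehat{B_\n}$ is nonregular at a prime ideal $\QQ$ with $\QQ\cap B=0$.
Since $\widehat{B_\n}$ is normal, we have $\height\QQ\ge2$.
Hence the domain $D=\widehat{B_\n}/\QQ$ has dimension at most one.
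As $ID\ne0$, the $B$-module $D/ID$ has finite length.
The ring $B$ is $I$-adically complete, so $D$ is a finite extension of $B$ by \cite[Theorem 8.4]{M}.
It follows that $\dim B\le1$, which contradicts $\height\QQ\ge2$.
\end{proof}

We finish with two comments on the scope of our examples.

\begin{rem}
Let $\P$ be the Cohen--Macaulay, Gorenstein or complete intersection property.
Then Question \ref{Q}(2) has an affirmative answer, by the following standard argument.
Hence Corollary \ref{C} cannot be improved in that direction, and the two parts of the question have different answers for these properties.

Let $S$ be a $\P$-ring and $\m$ a maximal ideal of $S$.
The completion of $S[\![X]\!]$ at $(\m,X)$ is $\widehat{S_\m}[\![X]\!]$.
Take a prime ideal $\QQ$ of this completion.
To study the formal fiber at $\QQ$, we may replace $S$ with $S/(\QQ\cap S)$ and assume $\QQ\cap S=0$.
Then $\widehat{S_\m}$ satisfies $\P$ at the contraction of $\QQ$.
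The map $\widehat{S_\m}\to\widehat{S_\m}[\![X]\!]$ is regular, so $\widehat{S_\m}[\![X]\!]_\QQ$ satisfies $\P$.
If the target of a flat local homomorphism satisfies $\P$, then so does its closed fiber; see \cite[\S23]{M} and \cite{Av}.
Thus the formal fiber of $S[\![X]\!]$ satisfies $\P$ at $\QQ$.
It is enough to check maximal ideals \cite[Tag 0BIU]{St}, so $S[\![X]\!]$ is a $\P$-ring.
\end{rem}

\begin{rem}
The axiom of excellence which fails for $A$ can be seen directly.
The class of $f$ in $A/xA$ lies in the square of $\p_i/xA$ for every $i$, so the domain $A/\q$ is singular at each $\p_i$.
By \eqref{generic}, these points are dense in $\spec A/\q$.

The chain is able to be infinite because $\p_i/\q$ has height two and is not an associated prime of $R/xR$.
Since a noetherian ring has only finitely many associated primes, our method gives no information on reduced or $(S_1)$ formal fibers.
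We do not know whether Question \ref{Q}(1) has an affirmative answer for those two properties in characteristic zero.
\end{rem}

\end{document}
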